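\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}

\title[Two-Coloured Subgraphs]{On Two-Coloured Subgraphs in Proper Colourings of Bounded Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a connected bipartite graph with $m$ edges which is not a star. Aravind and Subramanian determined, up to a factor $(\log\Delta)^{1/(m-1)}$, how many colours are needed to colour graphs of maximum degree $\Delta$ properly with no two-coloured copy of $H$. We close this gap whenever the two parts of $H$ have different degree sequences, showing that the answer is $\Theta\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$. For every other non-star $H$ we obtain the same order on graphs without short odd cycles. The proof is a semi-random colouring procedure in which coloured vertices may be asked to give up their colours.
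\end{abstract}

\maketitle

\section{Introduction}
Extending the study of acyclic, star and frugal colourings, Aravind and Subramanian~\cite{AS1,AS2} considered proper vertex colourings in which the union of any two colour classes avoids a prescribed subgraph.

\begin{definition}
Let $H$ be a connected bipartite graph. A \emph{$(2,H)$-colouring} of a graph $G$ is a proper vertex colouring in which every copy of $H$ receives at least three colours. The least number of colours in such a colouring is denoted by $\chi_{2,H}(G)$, and $\chi_{2,H}(\Delta)$ is the maximum of $\chi_{2,H}(G)$ over finite graphs of maximum degree at most $\Delta$.
\end{definition}

They proved that if $H$ has $m\geq 2$ edges, then
\begin{equation}\label{known}
\Omega\Big(\frac{\Delta^{m/(m-1)}}{(\log\Delta)^{1/(m-1)}}\Big)\leq \chi_{2,H}(\Delta)\leq O\big(\Delta^{m/(m-1)}\big).
\end{equation}
The lower bound comes from random graphs and the upper bound from the local lemma. The same gap appeared earlier for acyclic colourings in the work of Alon, McDiarmid and Reed~\cite{AMR}, and for star colourings in that of Fertin, Raspaud and Reed~\cite{FRR}. Gon\c{c}alves, Montassier and Pinlou~\cite{GMP} improved the constants in such upper bounds by entropy compression.

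When $H$ is a star, the upper bound in (\ref{known}) has the right order, by a geometric construction of Alon (see~\cite{HMR}). Chuet~\cite{Chuet} recently pointed out that the order was not known for any other $H$, and asked whether some construction always attains the upper bound. We show that for a wide class of graphs $H$ it is the lower bound which is correct.

\begin{theorem}\label{main}
Let $H$ be a connected bipartite graph with $m$ edges which is not a star. If the two parts of $H$ have different degree sequences, then
\begin{equation}
\chi_{2,H}(\Delta)=\Theta\Big(\frac{\Delta^{m/(m-1)}}{(\log\Delta)^{1/(m-1)}}\Big).
\end{equation}
\end{theorem}

The hypothesis holds whenever the parts have different sizes. So the theorem covers $K_{s,t}$ for $2\leq s<t$, all paths with an even number $m\geq4$ of edges, and indeed every non-star $H$ of odd order. We deduce it from a statement which applies to all non-star $H$ and excludes one configuration from $G$.

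\begin{definition}
An \emph{$H$-triangle} in $G$ consists of three disjoint vertex sets together with three copies of $H$, one for each pair of these sets, having that pair as its bipartition. It is \emph{regular} if each of its vertices has the same degree in the two copies containing it.
\end{definition}

\begin{theorem}\label{general}
Let $H$ be a connected bipartite graph with $m$ edges which is not a star. If $G$ has maximum degree at most $\Delta$ and contains no regular $H$-triangle, then
\begin{equation}
\chi_{2,H}(G)=O\Big(\frac{\Delta^{m/(m-1)}}{(\log\Delta)^{1/(m-1)}}\Big),
\end{equation}
where the constant depends only on $H$.
\end{theorem}

Chuet~\cite{Chuet} also suggested that the lower bound in (\ref{known}) is the correct estimate for sufficiently sparse graphs. The following corollary gives the upper bound that this requires, and it needs only large odd girth.

\begin{coro}\label{odd}
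Let $H$ be any connected bipartite graph with $m$ edges which is not a star. Among graphs of maximum degree at most $\Delta$ with no odd cycle of length at most $\frac32 v(H)$, the largest value of $\chi_{2,H}(G)$ is $\Theta\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$.
\end{coro}

Logarithmic gains over the local lemma go back to Johansson's theorem on triangle-free graphs~\cite{Joh} (see also~\cite{MR}). There are versions for hypergraphs by Frieze and Mubayi~\cite{FM}, Cooper and Mubayi~\cite{CM}, and Delcourt and Postle~\cite{DP}. These require small codegrees, which we do not have. Already in the random graphs behind (\ref{known}), a single monochromatic set can be expected to form one part of about $\log\Delta$ two-coloured copies of $H$.

From Johansson we take the idea of giving each available colour a weight which evolves as a martingale. The difficulty is that the last two vertices of a copy of $H$ to be coloured may lie in the same part. Colouring one vertex then forbids its colour at many others, and these losses can be strongly correlated. We therefore toss a coin at a vertex in the \emph{other} part of the copy. On tails the forbidden colour is removed. On heads the colour stays, with increased weight, and the vertex holding the coin is later recoloured from a smaller palette. The coins are tossed according to a dyadic schedule, which keeps their total cost within a constant factor.

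Section 2 fixes the notation and contains a counting lemma. Section 3 proves Theorem~\ref{general}. In Section 4 we check the lower bound for bipartite graphs, and deduce Theorem~\ref{main} and Corollary~\ref{odd}. Section 5 discusses the cases which remain open.

\section{Preliminaries}
Throughout, $H$ is a connected bipartite graph with $h$ vertices and $m$ edges which is not a star. Thus both parts of $H$ have at least two vertices. The graph $G$ has maximum degree at most $\Delta$, and $\Delta$ is sufficiently large. Logarithms are natural, and implied constants depend only on $H$. Put
\begin{equation}
\gamma=\frac1{10mh},\qquad r=3000mh^2,\qquad K=10^4r.
\end{equation}
A small constant $\varepsilon=\varepsilon(H)>0$ will be chosen in Proposition~\ref{start}. Define
\begin{equation}
\lambda=\varepsilon\log\Delta,\qquad k=\Big(\frac{\Delta^m}{\lambda}\Big)^{1/(m-1)},\qquad p=\frac{\Delta}{k},
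\end{equation}
so that $kp=\Delta$, $kp^m=\lambda$ and $1/k\leq p\leq\Delta^{-1/m}$.

Besides Chernoff's bound (see~\cite{AlSp}), we use two standard tools. The first is the Lov\'asz local lemma~\cite{AlSp} in the following form.

\begin{lemma}\label{LLL}
Suppose that independent random choices are made at the vertices of $G$, and that at most $\Delta$ events are associated with each vertex. If each event has probability at most $\Delta^{-12h}$ and is determined by the choices within distance $5h$ of its vertex, then with positive probability none of the events occurs.
\end{lemma}

Indeed, each event is independent of the collection of all but at most $\Delta^{11h}$ others.

\begin{lemma}[Hoeffding~\cite{Hoe}]\label{hoeffding}
If $X$ is a sum of at most $n$ independent random variables with values in $[0,c]$, then $\mathbf{Prob}(X\leq \E X-s)\leq\exp(-2s^2/(nc^2))$ for every $s>0$.
\end{lemma}

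As in~\cite{AMR,AS2}, sets with many common neighbours are treated separately.

\begin{definition}
A set $S\subset V(G)$ with $2\leq|S|\leq h$ is \emph{heavy} if it has more than $kp^{|S|}$ common neighbours. It is \emph{bad} if it is an edge or an inclusion-minimal heavy set. A copy of $H$ is \emph{light} if neither of its parts contains a bad set.
\end{definition}

A colouring with no monochromatic bad set and no light copy with both parts monochromatic is a $(2,H)$-colouring. Note also that each nonempty subset $S$ of a part of a light copy has at most $kp^{|S|}$ common neighbours.

\begin{lemma}\label{count}
Let $Z$ be a set of $z\geq1$ vertices of $G$.
\begin{enumerate}[(a)]
\item At most $2k^{j-z}$ bad sets of size $j$ contain $Z$.
\item The number of light copies containing $Z$ is $O(k^{h-z})$, and it is $O(k^{h-z}p)$ if $z<h$. The number of light copies having $Z$ inside one part is $O(k^{h-z}p^m)$.
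\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $z<j$. Edges contribute at most $\Delta\leq k$, and only when $j=2$. If $Z$ is properly contained in a minimal heavy set, then it has at most $kp^z$ common neighbours. Summing the number of common neighbours over all $j$-sets containing $Z$ therefore gives at most $kp^z\Delta^{j-z}=k^{j-z}\cdot kp^j$. So at most $k^{j-z}$ of these sets are heavy.

For (b), fix the set $W\subset V(H)$ which is mapped to $Z$, and the map on $W$. Order the other vertices of $H$ after $W$ so that each has an earlier neighbour. A vertex with $j$ earlier neighbours has at most $kp^j$ possible images. Hence there are at most $k^{h-z}p^{m-e(H[W])}$ light copies of this kind. Finally, $e(H[W])<m$ if $z<h$, and $e(H[W])=0$ if $W$ lies in one part.
\end{proof}

\section{Upper Bounds}
In this section we prove Theorem~\ref{general}, so $G$ has no regular $H$-triangle. We first give the vertices short random lists, and remove a few entries to make the interaction between the lists sparse. We then describe the colouring procedure and a potential which it nearly preserves.

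Let $I=\lceil\log\log\Delta\rceil$, and take disjoint palettes $Q_0,\ldots,Q_I$ with $|Q_i|=\lceil K2^{-i}k\rceil$. They contain at most $3Kk$ colours in total, and we shall use no others. Put $M=\Delta^\gamma$ and $\rho=M/k$. Each pair $(v,c)$, consisting of a vertex and a colour, is declared an \emph{atom} independently with probability $\rho$. We say that this atom is \emph{at} $v$, and that its \emph{phase} is $i$ if $c\in Q_i$. For a set $U$ of such pairs, $V(U)$ denotes the set of their vertices.

\begin{definition}
A \emph{pattern} is a set of atoms of one of the following forms.
\begin{enumerate}[(1)]
\item $S\times\{c\}$, where $S$ is a bad set.
\item $(A\times\{c\})\cup(B\times\{c'\})$, where $c\neq c'$ and $A,B$ are the parts of a light copy. Such a pattern is a \emph{conflict}, and $A\times\{c\}$ and $B\times\{c'\}$ are its \emph{sides}.
\end{enumerate}
A pattern $F$ \emph{closes} a set $U$ of atoms if $F\not\subset U$ and one of the following holds.
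\begin{enumerate}[(i)]
\item $V(F)\cap V(U)$ has at least two vertices, and at one of them the atom of $F$ is not in $U$.
\item $F$ is a conflict, $V(F)$ meets $V(U)$, and both colours of $F$ occur in $U$.
\end{enumerate}
\end{definition}

The atoms of a pattern are at distinct vertices, any two of which are within distance $h$. It suffices to choose one atom at each vertex so that the chosen atoms contain no pattern. (If both parts of a light copy have the same colour, then an edge is monochromatic.)

\begin{lemma}\label{extend}
Fix a vertex $v$ and a set $U$ of $O(1)$ pairs, and condition on these pairs being atoms. The expected number of patterns with a vertex in $V(U)\cup\{v\}$ is $O(\lambda M^h)$. The expected number of patterns closing $U$ is $O(pM^h)$.
\end{lemma}

\begin{proof}
For the second assertion take $v\in V(U)$. For a possible pattern $F$, let $Z=V(F)\cap(V(U)\cup\{v\})$, and write $z=|Z|\geq 1$ and $o=|F\cap U|\leq z$. Let $f$ be the number of colours of $F$ which do not occur in $U$, and put $g=f-(z-o)$. There are $O(1)$ choices for $Z$ and $F\cap U$, and $O(k^f)$ choices for the colours. The probability that $F$ consists of atoms is $\rho^{|F|-o}$.

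For patterns of the form (1), Lemma~\ref{count}(a) gives a contribution $O(M^hk^g)$. Here $g\leq0$, because $f=1$ forces $o=0$. If $F$ closes $U$, then $z\geq2$ and $z>o$, so $g\leq-1$.

For conflicts the contribution is $O(M^hk^g\cdot N/k^{h-z})$, where $N$ is the number of relevant light copies containing $Z$. A side whose colour does not occur in $U$ contains no atom of $U$, so $g\leq1$. We apply Lemma~\ref{count}(b) in three cases.
\begin{itemize}
\item Suppose $g=1$. Then either $f=2$ and $z=1$, or $f=1$ and $z=o$. In both cases $Z$ lies in one part and $F$ does not close $U$. The contribution is $O(M^hkp^m)=O(\lambda M^h)$.
\item Suppose $g=0$. The $O(1)$ patterns contained in $U$ do not close $U$, and for the others we claim $z<h$. If $f=0$, then $z=o<h$. If $f=1$, the side with the new colour has at most one vertex in $Z$, but it has at least two vertices. If $f=2$, then $z=2<h$. So these patterns contribute $O(pM^h)$.
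\item Suppose $g<0$. The contribution is $O(M^h/k)=O(pM^h)$.\qedhere
\end{itemize}
\end{proof}

\begin{definition}\label{cycle}
A \emph{$v$-cycle} is a sequence of patterns $F_1,\ldots,F_s$ with $2\leq s\leq4$ and the following properties. The pattern $F_1$ has an atom at $v$, called the \emph{root}. Each later pattern shares an atom, or a vertex other than $v$, with an earlier one. Finally, one of the following holds.
\begin{enumerate}[(a)]
\item $F_s$ closes $F_1\cup\cdots\cup F_{s-1}$.
\item $s=3$, and $F_1=A\cup B$, $F_2=A\cup X$, $F_3=B\cup X$ are conflicts with sides $A,B,X$ of three different colours. Moreover, $F_2$ and $F_3$ arise from light copies in which some vertex of $V(X)$ has different degrees.
\end{enumerate}
\end{definition}

\begin{lemma}\label{roots}
For each vertex $v$, with probability at least $1-\Delta^{-13h}$ only $O(1)$ atoms are roots of $v$-cycles.
\end{lemma}

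\begin{proof}
Adding one pattern at a time and applying Lemma~\ref{extend}, the expected number of $v$-cycles of type (a) is $O(p\lambda^3M^{4h})$.

For type (b), first choose $F_1$. There are $O(k)$ choices for the colour of $X$, and $O(1)$ ways to prescribe the neighbours in $V(A)$ and $V(B)$ of the vertices of $X$ in the two copies. A vertex with prescribed degrees $d_2$ and $d_3$ can be chosen in at most $kp^{\max(d_2,d_3)}$ ways. The numbers $d_2$ sum to $m$, as do the numbers $d_3$, and they differ somewhere. So the maxima sum to at least $m+1$. Given $F_1$, the expected number of choices for $X$ is therefore $O(kp^{m+1}M^h)=O(p\lambda M^h)$. Thus the expected number of all $v$-cycles is $O(p\lambda^3M^{4h})$.

Next, let $U$ be a set of $O(1)$ pairs with $v\in V(U)$, and condition on these being atoms. We claim that the same bound holds for the expected number of $v$-cycles whose root $\alpha$ is not in $U$. Cycles with no atom in $U$ and no vertex in $V(U)\setminus\{v\}$ are unaffected by the conditioning. In any other cycle, some pattern contains an atom of $U$ or a vertex of $V(U)\setminus\{v\}$. Reorder the cycle to begin with that pattern, so that each later pattern still shares an atom, or a vertex other than $v$, with an earlier one. Let $F$ be the first pattern in the new order which contains $\alpha$, and let $U'$ be the union of $U$ and the patterns before $F$. Then $\alpha\notin U'$, and $V(F)\cap V(U')$ contains $v$ and at least one other vertex. So $F$ closes $U'$, and the claim follows from Lemma~\ref{extend}.

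By the choice of $\gamma$, both bounds are at most $\Delta^{-1/(2m)}$. Put $n_0=30mh$. If there are more than $4hn_0$ roots, we can choose $n_0$ successive $v$-cycles, each with a root lying in none of the previous ones. The expected number of such sequences is at most $\Delta^{-n_0/(2m)}=\Delta^{-15h}$.
\end{proof}

We now delete, simultaneously for all $v$, the roots of all $v$-cycles. Unless stated otherwise, atoms and patterns are from now on those which survive. The \emph{region} of an atom $\alpha$ at $v$ is the set of vertices other than $v$ which lie in a pattern $F\ni\alpha$, or in a pattern sharing an atom with such an $F$.

\begin{lemma}\label{sparse}
The surviving patterns have the following properties.
\begin{enumerate}[(a)]
\item Two patterns which share an atom have the same atom at each common vertex.
\item Distinct atoms at the same vertex have disjoint regions.
\item Let $\beta,\beta'$ be atoms of a pattern $F$, and let $F_1,F_2$ be conflicts with $\beta\in F_1\setminus F_2$ and $\beta'\in F_2\setminus F_1$. Then the side of $F_1$ not containing $\beta$ and the side of $F_2$ not containing $\beta'$ have no common vertex.
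\end{enumerate}
\end{lemma}

\begin{proof}
There is no $v$-cycle of surviving patterns, for any $v$. Part (a) follows, since otherwise one of the two patterns would close the other.

For (b), let $\alpha\neq\alpha'$ be atoms at $v$ whose regions contain $x$. Take $F_1\ni\alpha$ and $F_4\ni\alpha'$, and patterns $F_2,F_3$ through $x$ which share an atom with $F_1,F_4$ respectively. Consider the first pattern in the sequence $F_1,F_2,F_3,F_4$ which contains $\alpha'$. It is not $F_1$. With its predecessor it shares either $x$ or an atom other than $\alpha'$, and hence a vertex other than $v$. So it closes the union of the earlier patterns, which gives a $v$-cycle.

For (c), suppose that $x$ is a common vertex of these sides. If $F_1$ and $F_2$ have different atoms at $x$, then $x\notin V(F)$ by (a). Hence $F_2$ closes $F\cup F_1$, which is impossible. So $F_1$ and $F_2$ share their atom at $x$. Let $c,c',c''$ be the colours of $\beta$, $\beta'$ and this atom, so that $c''\notin\{c,c'\}$. If $c=c'$, then $F_2$ closes $F_1$. Thus the three colours are distinct, and $F$ is a conflict.

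The conflicts $F,F_1,F_2$ pairwise share an atom, and both colours of each occur in the union of the other two. None of them closes that union, so each is contained in it. It follows that for each of the three colours, the two sides of that colour coincide. Choosing a light copy for each conflict gives an $H$-triangle in $G$. It is not regular, so in a suitable order the three conflicts form a cycle as in Definition~\ref{cycle}(b). This is a contradiction.
\end{proof}

We next define the schedule. Let $T$ be the power of two with $M^{1/10}/2<T\leq M^{1/10}$, and write the numbers $0,\ldots,T-1$ with $\log_2T$ binary digits, the most significant first. For $t\geq1$, let $\ell(t)$ be the position of the last digit $1$ of $t$. Independently of the atoms and of the other vertices, each vertex $v$ chooses $\tau(v)$ uniformly from $\{0,\ldots,T-1\}$. An atom at $v$ of phase $i$ has \emph{time} $(i,\tau(v))$, and times are ordered lexicographically.

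The \emph{phase} of a pattern is the largest phase of its atoms. At least two of its atoms have this phase, because $H$ is not a star. The \emph{last} atoms of a pattern are those of largest time, and the pattern is \emph{tied} if it has more than one last atom.

Suppose that $F$ is untied, and that the two largest times in $F$ are $(i,t_1)>(i,t_2)$. The \emph{level} of $F$ is the first position $\ell$ in which $t_1$ and $t_2$ differ. Let $t$ consist of the first $\ell$ digits of $t_1$ followed by zeros. Then $t_2<t\leq t_1$ and $\ell(t)=\ell$. We say that $F$ is \emph{due} at step $(i,t)$. Tied patterns are never due. In each untied conflict we fix a vertex of the side not containing the last atom, and call it the \emph{mark}.

Put
\begin{equation}
\theta_{i,\ell}=8^{-i-1}4^{-\ell},\qquad b=\frac{\log M}{30},\qquad w_i=\frac{8r2^i}{KM},
\end{equation}
and define the \emph{cost} of a pattern by
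\begin{equation}
\kappa(F)=\begin{cases}
\sqrt T,&\text{if $F$ is tied},\\
2^{\ell/2}\log(1/\theta_{i,\ell})/b,&\text{if $F$ is an untied conflict of phase $i<I$ and level $\ell$},\\
1,&\text{otherwise}.
\end{cases}
\end{equation}

The procedure runs through the steps $(i,t)$, for $0\leq i\leq I$ and $0\leq t<T$, in order. An atom is \emph{decided} at the end of the step equal to its time, and by then it may have been \emph{proposed}. At each step $(i,t)$ with $i<I$ and $t\geq1$, every vertex $x$ tosses a coin $\xi_{i,t}(x)\in\{0,1\}$ of mean $\theta_{i,\ell(t)}$. We keep track of the following quantities.

\begin{itemize}
\item Each atom $\alpha$ has a weight $y(\alpha)$. It is initially $w_i$, where $i$ is the phase of $\alpha$.
\item We put $a_0(v)=1$. For $i\geq1$ we put $a_i(v)=\sum_{t=1}^{T-1}\xi_{i-1,t}(v)$, where each coin not yet tossed is replaced by its mean. Initially $a_i(v)\leq 8^{-i}\sum_{\ell\geq1}2^{\ell-1}4^{-\ell}\leq8^{-i}$. Once phase $i$ begins, $a_i(v)$ is an integer, and $v$ is \emph{active} in phase $i$ if $a_i(v)\geq1$.
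\item For an undecided atom $\alpha$ at $v$ of phase $i$, we put $z(\alpha)=a_i(v)y(\alpha)$. For a decided atom, $z(\alpha)$ is $1$ if $\alpha$ was proposed and $0$ otherwise.
\end{itemize}

\begin{definition}
The \emph{load} and the \emph{potential} of an undecided atom $\alpha$ are
\begin{equation}
L(\alpha)=\sum_F\kappa(F)\prod_{\beta\in F\setminus\{\alpha\}}z(\beta),\qquad
\Psi(\alpha)=y(\alpha)\max\{0,1-L(\alpha)\}.
\end{equation}
The sum is over the patterns which have $\alpha$ as a last atom and have not yet been processed in the pruning operation below. We write $\Psi(v,i)$ for the sum of $\Psi(\alpha)$ over the atoms at $v$ of phase $i$. This is defined until step $(i,\tau(v))$ is completed.
\end{definition}

Step $(i,t)$ consists of two operations, the first of which is omitted when $t=0$.

\smallskip
\noindent\textbf{Pruning.} If $i<I$, toss the coins $\xi_{i,t}$ independently. Process all patterns due at this step, as follows. Such a pattern is a \emph{threat} to its last atom if all its other atoms, which are already decided, were proposed. If the threats to $\alpha$ have total cost at least $1$, set $y(\alpha)=0$. Otherwise all threats to $\alpha$ are conflicts of phase less than $I$, and we multiply $y(\alpha)$ by
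\begin{equation}\label{update}
\prod_x\frac{\xi_{i,t}(x)}{\theta_{i,\ell(t)}},
\end{equation}
where $x$ runs over the set of marks of these threats. An empty product equals $1$.

\smallskip
\noindent\textbf{Proposing.} Each vertex $v$ which is active in phase $i$ and has $\tau(v)=t$ makes $r$ independent draws from its atoms of phase $i$, each draw choosing $\alpha$ with probability $\Psi(\alpha)/\Psi(v,i)$. The atoms drawn are proposed. An atom of time $(i,t)$ is \emph{blocked} if it is a last atom of a tied pattern whose other atoms have all been proposed by the end of this step.

\smallskip
The product (\ref{update}) is used only when the total cost is less than $1$, and so it is at most $\exp(b2^{-\ell(t)/2})$. An atom can be threatened at no more than one step of each level. Since $\sum_{\ell\geq1}2^{-\ell/2}<3$, we always have
\begin{equation}\label{cap}
y(\alpha)\leq w_Ie^{3b}\leq 2M^{-9/10}\log\Delta.
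\end{equation}

The next proposition says that the procedure can be started with a large potential. This is where the factor $\log\Delta$ is gained.

\begin{prop}\label{start}
If $\varepsilon$ is sufficiently small, then the atoms and the numbers $\tau(v)$ can be chosen so that, for all $v$ and $i$, there are at most $3KM$ atoms at $v$ of phase $i$, and initially $\Psi(v,i)\geq2r$.
\end{prop}

\begin{proof}
Fix $v$ and $i$. By Chernoff's bound, with probability at least $1-\Delta^{-13h}$ the number of atoms at $v$ of phase $i$ before the deletion lies between $\frac78K2^{-i}M$ and $3KM$. If the conclusion of Lemma~\ref{roots} also holds, then the surviving ones have total weight at least $7r-o(1)\geq6r$.

Condition on $\tau(v)$. Consider a possible pattern $F$ of phase $i$ containing a pair $\alpha=(v,c)$ with $c\in Q_i$. If all pairs in $F$ are atoms before the deletion and $\alpha$ is a last atom of $F$, put
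\[
X_F=w_i\,\kappa(F)\prod_{\beta\in F\setminus\{\alpha\}}8^{-i(\beta)}w_{i(\beta)},
\]
where $i(\beta)$ is the phase of $\beta$. Otherwise put $X_F=0$. Initially, $w_iL(\alpha)$ is at most the sum of $X_F$ over the surviving patterns $F\ni\alpha$. We claim that
\begin{equation}\label{mean}
\sum_F\E X_F\leq r/4.
\end{equation}

The probability that $F$ is tied with $\alpha$ last is at most $h/T$. If $F$ is untied of level $\ell$ with $\alpha$ last, then another vertex of $F$ agrees with $v$ in the first $\ell-1$ digits of $\tau$. This has probability at most $h2^{1-\ell}$. Hence the mean of $\kappa(F)$ times the indicator that $\alpha$ is last is at most $2$ for patterns of the form (1), and for conflicts when $i=I$. For conflicts with $i<I$ it is at most
\[
\frac h{\sqrt T}+\sum_{\ell\geq1}h2^{1-\ell/2}\,\frac{(i+1)\log8+\ell\log4}{b}=O\Big(\frac{i+1}{\log\Delta}\Big).
\]
The definitions also give, for every $j$,
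\begin{equation}\label{factors}
|Q_j|\,\rho w_j\leq16r,\qquad \rho\,8^{-j}w_j\leq\frac{4^{-j}}{1000k}.
\end{equation}
By Lemma~\ref{count}(a), the patterns of the form (1) therefore contribute to (\ref{mean}) at most
\[
2\cdot16r\sum_{s=2}^h2k^{s-1}(1000k)^{-(s-1)}\leq r/8.
\]

By Lemma~\ref{count}(b), there are $O(\lambda k^{h-2})$ light copies through $v$. Fix one of them and apply (\ref{factors}). The atom $\alpha$, with the choice of its colour, gives a factor at most $16r$. One atom on the other side, with the choice of its colour, gives at most $\sum_j16r8^{-j}\leq32r$. Each of the other $h-2$ atoms gives at most $1/k$. At least one of them is on the side of $\alpha$, and it gives at most $4^{-i}/k$. So for $i<I$ the conflicts contribute
\[
O\big(\lambda4^{-i}(i+1)/\log\Delta\big)=O(\varepsilon),
\]
and for $i=I$ they contribute $O(\lambda4^{-I})=o(1)$. The implied constants do not depend on $\varepsilon$, so (\ref{mean}) holds when $\varepsilon$ is small.

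Put $q=\lceil\log^2\Delta\rceil$. Let $Y$ be the sum of $X_{F_1}\cdots X_{F_q}$ over all $q$-tuples of possible patterns which have distinct pairs at $v$ and are otherwise vertex disjoint. The factors in each term are independent, so $\E Y\leq(r/4)^q$.

Suppose that $n>2r/w_i$ surviving atoms at $v$ of phase $i$ have load at least $1/2$. By Lemma~\ref{sparse}(b), surviving patterns through distinct atoms at $v$ have no other common vertex. Hence
\[
Y\geq\big((n-q)w_i/2\big)^q\geq(3r/4)^q.
\]
By Markov's inequality this has probability at most $3^{-q}$. Outside the exceptional events, atoms of total weight at least $4r$ have load less than $1/2$, and so $\Psi(v,i)\geq2r$.

The conclusion for $(v,i)$ thus fails with probability at most $\Delta^{-12h}$. It depends only on the choices within distance $5h$ of $v$, so Lemma~\ref{LLL} completes the proof.
\end{proof}

Fix a choice given by Proposition~\ref{start}. In the next two lemmas we consider one operation. We regard the outcomes of all earlier operations as fixed, and assume that every $\Psi(v,i)$ which is still defined is at least $r$. Primes denote values after the operation.

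\begin{lemma}\label{drift}
If the atoms at $v$ of phase $j$ are undecided after the operation, then
\[
\mathbf{Prob}\big(\Psi'(v,j)<\Psi(v,j)-M^{-1/4}\big)\leq\Delta^{-12h}.
\]
\end{lemma}

\begin{proof}
We show that, for the atoms $\alpha$ at $v$ of phase $j$, the variables $\Psi'(\alpha)$ are independent and satisfy $\E\Psi'(\alpha)\geq\Psi(\alpha)$. Lemma~\ref{hoeffding} and (\ref{cap}) then bound the probability in question by $\exp(-\Omega(M^{3/10}/\log^2\Delta))$, which suffices.

\emph{Proposing at step $(i,t)$.} An atom $\beta$ at a vertex $u$ which draws at this step is proposed with probability at most $r\Psi(\beta)/\Psi(u,i)\leq y(\beta)\leq z(\beta)$. Thus $\E z'(\beta)\leq z(\beta)$ for every atom $\beta$. The atoms of a pattern are at distinct vertices, which draw independently. So $\E L'(\alpha)\leq L(\alpha)$. As $y(\alpha)$ is unchanged, convexity gives $\E\Psi'(\alpha)\geq\Psi(\alpha)$. The variable $\Psi'(\alpha)$ depends only on draws in the region of $\alpha$, so independence follows from Lemma~\ref{sparse}(b).

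\emph{Pruning at step $(i,t)$.} Write $L(\alpha)=L_0+L_1$, where $L_0$ comes from the patterns due at this step. Then $L_0$ is the total cost of the threats to $\alpha$. If $L_0\geq1$, then $\Psi(\alpha)=\Psi'(\alpha)=0$. Assume therefore that $L_0<1$, so that $\E y'(\alpha)=y(\alpha)$. We also have $\E z'(\beta)\leq z(\beta)$ for every atom $\beta$.

Let $F$ be a pattern counted in $L_1$. We claim that $y'(\alpha)$ and the variables $z'(\beta)$, for $\beta\in F\setminus\{\alpha\}$, depend on pairwise disjoint sets of coins. For an undecided atom of phase $i$, only the coins at the marks of its threats are relevant. For an atom of phase $i+1$, only the coin at its own vertex can be relevant. The variables belonging to other atoms do not change.

A threat contains exactly one undecided atom, namely its last one. Hence Lemma~\ref{sparse}(c) shows that two undecided atoms of $F$ of phase $i$ have disjoint sets of marks. Suppose next that the mark $x$ of a threat to an atom of $F$ lies in $V(F)$. By Lemma~\ref{sparse}(a), the atom of $F$ at $x$ belongs to that threat and is not its last atom, so it is decided. Thus $x$ is not the vertex of an undecided atom of $F$. In particular, it is neither $v$ nor the vertex of an atom of $F$ of phase $i+1$. This proves the claim.

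It follows that $\E[y'(\alpha)L'(\alpha)]\leq y(\alpha)L_1$. Therefore
\[
\E\Psi'(\alpha)\geq\max\big\{0,\ \E[y'(\alpha)(1-L'(\alpha))]\big\}\geq\max\{0,\ y(\alpha)(1-L_1)\}\geq\Psi(\alpha).
\]
We also saw that the coin at $v$ is not used, so all coins affecting $\Psi'(\alpha)$ lie in the region of $\alpha$. Independence again follows from Lemma~\ref{sparse}(b).
\end{proof}

\begin{lemma}\label{unblocked}
If $v$ draws in a proposing operation, then the probability that all its proposals are blocked is at most $\Delta^{-12h}$.
\end{lemma}

\begin{proof}
Only atoms with $L(\alpha)<1$ can be drawn. Tied patterns have cost $\sqrt T$. So, as in the previous proof, such an atom is blocked with probability at most
\[
\sum_{F\text{ tied}}\ \prod_{\beta\in F\setminus\{\alpha\}}z(\beta)\leq T^{-1/2},
\]
where the sum is over the tied patterns with $\alpha$ as a last atom. By Lemma~\ref{sparse}(b), these events are independent for distinct atoms at $v$. They are also independent of the draws of $v$.

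Reveal the draws of $v$ one at a time, each together with whether it is blocked. By (\ref{cap}), a draw repeats an earlier one with probability at most $\max_\alpha y(\alpha)\leq T^{-1/2}$. Hence all $r$ draws are blocked with probability at most $(2T^{-1/2})^r=O(\Delta^{-15h})$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{general}]
The events in Lemmas~\ref{drift} and~\ref{unblocked} depend only on choices within distance $2h$ of $v$. We apply Lemma~\ref{LLL} to each operation in turn, and fix an outcome avoiding all of them. There are at most $2T(I+1)\leq M^{1/4}$ operations. Hence each $\Psi(v,i)$ stays at least $2r-1\geq r$ while it is defined, and the procedure runs to the end.

Every vertex is active in phase $0$. Give each vertex the colour of an unblocked proposal from the last phase in which it is active, and call this atom \emph{final}. Suppose that a pattern $F$ consists of final atoms. If $F$ is tied, then its last atoms are blocked, which is impossible.

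So $F$ is untied. Let $\alpha$ be its last atom, and let $F$ be due at step $(i,t)$. At that step $F$ was a threat to $\alpha$. Since $\alpha$ was proposed afterwards, its weight was not set to zero. Hence $F$ is a conflict, $i<I$, and the mark $x$ of $F$ has $\xi_{i,t}(x)=1$. Then $x$ is active in phase $i+1$, so its final atom has phase greater than $i$. But the atom of $F$ at $x$ has phase at most $i$, a contradiction.

The final atoms thus contain no pattern. They give a $(2,H)$-colouring of $G$ with at most $3Kk=O\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$ colours.
\end{proof}

\section{Lower Bound for Bipartite Graphs}
The lower bound in (\ref{known}) is due to Aravind and Subramanian~\cite{AS1}, following~\cite{AMR}. For Corollary~\ref{odd} we need it for bipartite graphs, so we include the same argument in that setting.

\begin{prop}\label{lower}
For all large $\Delta$ there is a bipartite graph $G$ of maximum degree at most $\Delta$ with $\chi_{2,H}(G)=\Omega\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$.
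\end{prop}

\begin{proof}
Keep each edge of $K_{n,n}$ independently with probability $\pi=(12h^2\log n/n)^{1/m}$, where $n$ is the largest integer with $2\pi n\leq\Delta$. Then $n=\Theta\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$, and with high probability the maximum degree is at most $\Delta$.

Fix a colouring with at most $n/(2h)$ colours. Each side of $K_{n,n}$ contains at least $n/(2h)$ disjoint monochromatic sets of size $h$. Two such sets on opposite sides span a copy of $H$ with probability at least $\pi^m$, independently for different pairs. If they do, the colouring is not a $(2,H)$-colouring. So it is one with probability at most
\[
\exp\big(-\pi^mn^2/(4h^2)\big)=n^{-3n}.
\]
There are at most $n^{2n}$ colourings, and the proposition follows from the union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In a regular $H$-triangle, each of the three sets has a well-defined degree sequence, which is that of one of the two parts of $H$. Two of the three sets therefore have the same degree sequence. They are the parts of a copy of $H$, contrary to the hypothesis. So no graph contains a regular $H$-triangle, and we apply Theorem~\ref{general} and Proposition~\ref{lower}.
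\end{proof}

\begin{proof}[Proof of Corollary~\ref{odd}]
An $H$-triangle has $3h/2$ vertices. Since $H$ is connected, a proper $2$-colouring of its three copies would make the three sets monochromatic with pairwise different colours. So an $H$-triangle contains an odd cycle of length at most $3h/2$. The upper bound follows from Theorem~\ref{general}, and the lower bound from Proposition~\ref{lower}.
\end{proof}

\section{Some Further Discussions}
Our results do not determine $\chi_{2,H}(\Delta)$ when the two parts of $H$ have the same degree sequence. This case includes the cycle $C_4$ and the path with three edges, which govern acyclic and star colourings. For these graphs we obtain the bound only under an assumption on $G$. For example, a $C_4$-triangle is a copy of $K_{2,2,2}$, so Theorem~\ref{general} gives $\chi_{2,C_4}(G)=O(\Delta^{4/3}/(\log\Delta)^{1/3})$ for every $K_{2,2,2}$-free graph $G$.

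The assumption is used only in Lemma~\ref{sparse}(c). Without it, the two sides of a conflict may be threatened by the same third set. Their weights then depend on the same coin, and the product of the weights can increase in expectation. This resembles the difficulty which triangles cause in Johansson's argument. For ordinary colourings that difficulty was recently overcome for all $K_s$-free graphs~\cite{OAI}, so it is natural to ask the following.

\medskip
\noindent\textbf{Problem A.} Is $\chi_{2,H}(\Delta)=\Theta\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$ for every connected bipartite graph $H$ with $m$ edges which is not a star?

\medskip
We have made no attempt to optimise the constants. Lemma~\ref{count} shows that, once heavy sets are excluded, a graph has no more copies of $H$ through a vertex than a random graph on about $k$ vertices with the same degree, up to a constant factor. It would be interesting to know whether random graphs are also extremal for the leading constant in Theorem~\ref{main}.

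\end{document}
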